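\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\bC}{{\mathbb C}}\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}\newcommand{\bL}{{\mathbb L}}
\newcommand{\bQ}{{\mathbb Q}}\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}\newcommand{\bH}{{\mathbb H}}
\newcommand{\cC}{{\mathcal C}}\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}\newcommand{\fM}{{\mathfrak M}}
\newcommand{\tX}{\widetilde{\mathcal X}}
\DeclareMathOperator{\dlog}{dlog}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\dv}{div}
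\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Motivic integral of hyperk\"ahler varieties over $\bC((t))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stewart and Vologodsky computed the motivic integral of a semi-stable K3 surface over $\bC((t))$ from its limit mixed Hodge structure. We extend this to hyperk\"ahler varieties of every dimension and deformation type, by showing that the polarized limit mixed Hodge structure on $H^2$ determines the integral. For maximal degenerations with $b_2\geq 6$ the Hodge realization of the integral is a universal polynomial in a single monodromy invariant. For the $K3^{[n]}$ and generalized Kummer types we give closed formulas, under a lattice condition which always holds if $n-1$, respectively $n+1$, is squarefree.
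\end{abstract}
\maketitle

\section{Introduction}

\subsection{The formula of Stewart and Vologodsky.}
Put $K=\bC((t))$, $K_e=\bC((t^{1/e}))$, and let $\bL$ be the class of the affine line. Let $X$ be a smooth projective variety over $K$ with a volume form $\omega$. If $V_i$ are the components of the special fiber of a weak N\'eron model of $X$ and $m_i$ is the order of $\omega$ along $V_i$, the class
$$\int_X=\sum_i[V_i]\,\bL^{\min_j m_j-m_i}\in K_0(Var_\bC)[\bL^{-1}]$$
depends only on $X$ (\cite{ls}). This is the motivic integral of $X$. We write $\int^H_X$ for its image in the Grothendieck ring $K_0(HS)$ of polarizable rational Hodge structures. We put $X_e=X\otimes_KK_e$, and call $X$ semi-stable if it has a projective strictly semi-stable model over $\bC[[t]]$.

Let $X$ be a semi-stable hyperk\"ahler (that is, irreducible symplectic) variety of dimension $2n$. The lattice $H^2(\lim X,\bZ)$ carries the limit mixed Hodge structure, the Beauville--Bogomolov form $q$ and the logarithm $N$ of the monodromy. Write $a\wedge b$ for the operator $x\mapsto q(a,x)b-q(b,x)a$. If $N\neq0$, the integral classes of lowest weight form an isotropic sublattice $W$, and there are two cases.
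\begin{itemize}
\item Type II. Here $N=\rho\,\delta_1\wedge\delta_2$ for a basis $\delta_1,\delta_2$ of $W$ and a rational number $\rho>0$, and $W\simeq H^1(E,\bZ)$ for an elliptic curve $E$. Set
$$\epsilon=1,\quad G=(\bL-1)[E],\quad \Psi=2+20\bL+2\bL^2-(1+\bL)[E].$$
\item Type III. Here $W=\bZ\delta$ and $N=\delta\wedge\lambda$ with $q(\lambda)>0$. Set $\rho=q(\lambda)/2$ and
$$\epsilon=2,\quad G=(\bL-1)^2,\quad \Psi=2+20\bL+2\bL^2.$$
\end{itemize}
In this notation the main theorem of Stewart and Vologodsky (\cite{sv}, Theorem 1) says that for a semi-stable K3 surface with $N\neq 0$
\begin{equation}\label{svf}
\int_{X_e}=\Psi+e^\epsilon\rho\,G .
\end{equation}

The proof of (\ref{svf}) rests on Kulikov's classification of special fibers. In higher dimension, Halle and Nicaise (\cite{hn}) studied the integrals of abelian varieties and of varieties with an equivariant Kulikov model, and Pagano (\cite{pa}) expressed the integral of a Hilbert scheme $S^{[n]}$ through those of the surface $S$. Explicit models of Hilbert schemes and of generalized Kummer varieties are constructed in (\cite{st}, \cite{hhz}). A general variety of these deformation types, however, does not come from a surface. The case $N=0$ is covered by the good reduction theorem of Koll\'ar, Laza, Sacc\`a and Voisin (\cite{klsv}). For $N\neq0$ and $n>1$ we know of no earlier cohomological description of the integral of a general hyperk\"ahler variety. The purpose of this paper is to give one.

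\subsection{Motivic integral of hyperk\"ahler varieties.}
In \S\ref{s.main} we prove the following theorem. It makes no assumption on the deformation type or on the existence of Kulikov models.

\begin{Th}\label{main}
Let $X$ and $X'$ be semi-stable hyperk\"ahler varieties of dimension $2n$ over $K$, and let $g:H^2(\lim X,\bZ)\to H^2(\lim X',\bZ)$ be a parallel transport operator which commutes with $N$.
\begin{enumerate}[(a)]
\item If $g$ is an isomorphism of mixed Hodge structures and carries some ample class to an ample class, then $\int_{X_e}=\int_{X'_e}$ in $K_0(Var_\bC)\otimes_{\bZ[\bL]}\bQ(\bL)$ for all $e\geq1$.
\item Assume that $b_2\geq6$ and $N\neq0$. In type II assume also that $g$ identifies the Hodge structures on $W$. Then $\int^H_{X_e}=\int^H_{X'_e}$ for all $e\geq1$.
\item Assume that $b_2\geq6$ and that $X$ is of type III. There is a polynomial $P_\delta$ of degree at most $n$ with coefficients in $K_0(HS)\otimes\bQ$, depending only on the deformation type and on the class of $\delta$ up to parallel transport, such that for all $e\geq1$
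$$\int^H_{X_e}=P_\delta(e^2\rho).$$
Its constant term is $\sum(-1)^i[H^i(\lim X)]$.
\end{enumerate}
\end{Th}

All known hyperk\"ahler varieties have $b_2\geq7$, and each deformation type has finitely many classes of $\delta$. Semi-stability cannot be omitted, even for K3 surfaces (Remark \ref{sharp}).

The idea of the proof is to deform the special fiber rather than classify it. Degenerations with given monodromy correspond to arcs which meet one boundary divisor $D$ of a toroidal compactification of the period space. In \S\ref{s.triv} we show that the universal family has a model which is locally trivial along $D$. To do so we take a minimal model and perform small modifications until the Kodaira--Spencer classes are represented by cocycles of Hamiltonian vector fields. It follows that the integral depends only on the point where the arc meets $D$. Its Hodge realization is a virtual variation of Hodge structure on $D$. Now $D$ is a torus in type III and is fibered in abelian varieties in type II, and on such varieties a virtual variation is constant. Part (c) comes from letting $N$ vary and using its invariance under an arithmetic group.

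For K3 surfaces, families of Kulikov models along $D$ were built by Friedman and Scattone (\cite{fs}) and by Alexeev and Engel (\cite{ae}). We take the use of minimal models from (\cite{klsv}). The principle that $\bQ$-factoriality forces local triviality of symplectic deformations is due to Namikawa (\cite{na}).

\subsection{The two infinite series.}
We call $W$ {\it split} if the map $H^2(\lim X,\bZ)\to \mathrm{Hom}(W,\bZ)$ given by $q$ is onto. Denote by $\Sym^j$ and $\psi_j$ the symmetric powers and the Adams operations of the $\lambda$-ring $K_0(HS)$.

Two commuting permutations $\alpha,\beta\in\mathfrak S_{n+1}$ define an action of $\bZ^2$ on $n+1$ letters. Each orbit $O$ consists of $j_O$ cycles of $\alpha$ of a common length $k_O$. Let $d(\alpha)$ be the greatest common divisor of the $k_O$, and let $\iota(\alpha,\beta)$ be the index in $\bZ^2$ of the subgroup generated by the stabilizers of the letters. In \S\ref{s.ex} we prove the following formulas.

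\begin{Th}\label{expl}
Let $X$ be a semi-stable hyperk\"ahler variety of dimension $2n\geq4$ over $K$ with $N\neq0$ and $W$ split, and let $e\geq1$.
\begin{enumerate}[(a)]
\item If $X$ is of $K3^{[n]}$ type, then $\int^H_{X_e}$ is the coefficient of $y^n$ in
\begin{equation}\label{hilb}
\prod_{k\geq1}\ \sum_{j\geq0}\Sym^j\Big(\bL^{k-1}\big(\Psi+(ek)^\epsilon\rho\,G\big)\Big)\,y^{kj}.
\end{equation}
\item If $X$ is of generalized Kummer type, then
\begin{equation}\label{kum}
\int^H_{X_e}=\sum_{\alpha\beta=\beta\alpha}
\frac{\iota(\alpha,\beta)^{\epsilon}\,d(\alpha)^{4-2\epsilon}}{(n+1)!\;e^\epsilon\rho\,G}
\prod_O (ek_O)^\epsilon\rho\,\bL^{j_O(k_O-1)}\psi_{j_O}(G).
\end{equation}
\end{enumerate}
The lattice $W$ is always split if $n-1$, in case (a), or $n+1$, in case (b), is squarefree.
\end{Th}

For instance, every semi-stable fourfold of $K3^{[2]}$ type with $N^2\neq0$ has
$$\int^H_X=\frac{(\rho+2)(\rho+3)}2(1+\bL^4)+(42+20\rho-2\rho^2)(\bL+\bL^3)+(234-45\rho+3\rho^2)\bL^2.$$

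Formula (\ref{svf}) is an input to Theorem \ref{expl}(a), but not to Theorem \ref{main}. Unlike (\ref{svf}), our closed formulas are proved only in $K_0(HS)$. For non-split $W$ and for O'Grady's two types Theorem \ref{main} applies, but we do not compute the value of the integral.

\section{Preliminaries.}

\subsection{Integrals and base change.}
By Artin approximation (\cite{sv}, Proposition 3.1), a semi-stable $X$, together with an ample line bundle, can be replaced by the restriction of a family over a curve which agrees with it to high order. This changes neither the limit mixed Hodge structure nor, by (\ref{ss}) below, the integrals $\int_{X_e}$. We take the curve inside the Zariski closure of the given formal arc in the Hilbert scheme. Its general fibers are then hyperk\"ahler, and parallel transport refers to these fibers. From now on discs and polydiscs are shrunk without comment.

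A {\it degeneration} will mean a proper holomorphic map $\cZ\to\Delta$ which is Moishezon (bimeromorphic to a projective map) and which over $\Delta^*$ is smooth, with connected fibers having trivial canonical bundle. Let $\omega$ be a relative volume form over $\Delta^*$, meromorphic at $t=0$. Choose a smooth bimeromorphic model on which the divisors of $t$ and $\omega\wedge\dlog t$ lie in a strict normal crossing (snc) divisor $\bigcup Z_i$. Let $\nu_i-1$ be the order of $\omega\wedge\dlog t$ along $Z_i$, and let $A_0$ index the horizontal components. Let $Z_J^\circ$ be the set of points of the special fiber which lie on $Z_i$ exactly for $i\in J$. It is an algebraic space, so it has a class in $K_0(Var_\bC)$. Put
$$\int|\omega|=\sum_{i:\ \mathrm{ord}_{Z_i}t=1}\ \sum_{J\subset A_0}[Z^\circ_{\{i\}\cup J}]\,\bL^{-\nu_i}\prod_{j\in J}\frac{\bL-1}{\bL^{\nu_j}-1}.$$
This is the usual formula for the integral of (\cite{ls}). It is unchanged by admissible blow-ups, and so it is a bimeromorphic invariant by weak factorization (\cite{akmw}, \cite{at}; compare the erratum to \cite{sv}). The motivic integral $\int_\cZ$ is obtained by scaling $\omega$ so that the least $\nu_i$ in the first sum is $0$.

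Call a proper map from a manifold to $\Delta^k$ semi-stable if there is an snc divisor with components indexed by $A_0\sqcup\dots\sqcup A_k$ such that $\dv t_j=\sum_{i\in A_j}Z_i$ for $1\leq j\leq k$. Suppose that the map is projective and that $\omega\wedge\bigwedge\dlog t_j$ has divisor $\sum(\nu_i-1)Z_i$, with $\nu_i>0$ on $A_0$. Restrict the family to the arc $t_j=t^{u_j}$, where $u_j>0$. Sorting its points by their contact orders with the $Z_i$ gives ({\it cf.} \cite{bn})
\begin{equation}\label{ss}
\int|\omega|=\sum_J[Z_J^\circ]\prod_{i\in J\cap A_0}\frac{\bL-1}{\bL^{\nu_i}-1}\ \prod_{j=1}^k\phi_{J\cap A_j}(u_j).
\end{equation}
Here the $Z_J^\circ$ are the strata of the fiber over the origin, and
$$\sum_{u\geq1}\phi_J(u)T^u=(\bL-1)^{|J|-1}\prod_{i\in J}\frac{\bL^{-\nu_i}T}{1-\bL^{-\nu_i}T}.$$

We extend scalars in both Grothendieck rings to the field $\bF=\bigcup_m\bQ(\bL^{1/m})$. Nothing is lost in $K_0(HS)$, which is free over $\bZ[\bL^{\pm1}]$. An {\it exponential polynomial} on a $\bQ$-vector space is a finite sum $\sum_\ell P_\ell(u)\bL^{-\ell(u)}$, where the $\ell$ are rational linear forms and the $P_\ell$ are polynomials with coefficients in an $\bF$-vector space. The $P_\ell$ are determined by the values at the points of any lattice lying in an open cone. Partial fractions show that $\phi_J$ is an exponential polynomial of degree less than $|J|$. Evaluation at $T=\infty$ gives
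\begin{equation}\label{zero}
\phi_J(0)=(1-\bL)^{|J|-1}.
\end{equation}

By semi-stable reduction and (\ref{ss}), every degeneration has a unique exponential polynomial $I(\cZ,e)$, $e\in\bQ$, which equals $\int_{\cZ_e}$ for all sufficiently divisible $e$.

\begin{lm}\label{basic}
\begin{enumerate}[(a)]
\item If $X$ is semi-stable, then $I(X,e)=\int_{X_e}$ for all $e\geq1$. Its degree in $e$ is at most $\dim X$, and $I(X,0)$ has Hodge realization $\sum(-1)^i[H^i(\lim X)]$.
\item If the fibers of two degenerations are bimeromorphic for every $t\neq0$, then their functions $I$ coincide.
\end{enumerate}
\end{lm}
\begin{proof}
Part (a) follows from (\ref{ss}), (\ref{zero}) and the formula
\begin{equation}\label{lim}
\sum(-1)^i[H^i(\lim X)]=\sum_J(1-\bL)^{|J|-1}[Z_J^\circ],
\end{equation}
which holds for every projective semi-stable family over a disc (\cite{ste}; \cite{sv}, \S2.3).

For (b), choose projective models of both families, defined over a finitely generated subring of $\cO(\Delta)$. Evaluation at a very general $t$ embeds this ring in $\bC$. So the models are birational over the algebraic closure of its fraction field. This closure embeds in the field of convergent Puiseux series. Hence the degenerations are bimeromorphic after a finite base change.
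\end{proof}

\subsection{Virtual variations.}
A {\it virtual variation} is an $\bF$-linear combination of polarizable variations of rational Hodge structure. Taking fibers gives a function with values in $K_0(HS)\otimes\bF$.

\begin{lm}\label{virt}
\begin{enumerate}[(a)]
\item A function on $\bC$ which is locally given by virtual variations is constant.
\item If a virtual variation on $\Delta^*$ with unipotent monodromy gives a constant function, then the class of its limit mixed Hodge structure is that constant.
\end{enumerate}
\end{lm}
\begin{proof}
Work on a disc, or on a punctured disc with unipotent monodromy. A Hodge class in a very general fiber of a variation stays Hodge on the whole universal cover. The polarization is definite on the space of such classes, so a unipotent monodromy fixes them. Thus every morphism between very general fibers extends to a morphism of variations. In particular, simple variations which are distinct up to Tate twist have simple very general fibers which are distinct up to twist. So the function determines the simple constituents of a virtual variation, up to twist, and their coefficients.

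In (b) the constituents are therefore constant. In (a), uniqueness shows that each local constituent continues analytically along every path, and so extends to a polarizable variation on $\bC$. Such a variation is constant, because period domains are hyperbolic in the horizontal directions.
\end{proof}

\subsection{Period spaces.}\label{per}
We recall the global Torelli theorem (\cite{hu}, \cite{ve}; \cite{ma1}, \S\S1, 7, 8). Fix a component $\fM$ of the moduli space of hyperk\"ahler manifolds marked by a lattice $\Lambda$. Its stabilizer $\Mon$ has finite index in $O(\Lambda)$. Every period occurs in $\fM$, and members with the same period are bimeromorphic. For $h\in\Lambda$ with $q(h)>0$, the periods orthogonal to $h$ form two components. Let $\Omega_h$ be the one on which $h$ lies in the positive cone; the other is $\Omega_{-h}$. Choose a neat subgroup $\Gamma$ of finite index in the stabilizer of $h$ in $\Mon$, and put $\cS=\Gamma\backslash\Omega_h$. The Deligne--Mumford stack $\cF$ of $h$-polarized manifolds with $\Gamma$-level structure is a gerbe over a dense Zariski open subset $\cS_0\subset\cS$.

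Let $N\neq0$ be the monodromy logarithm of a nilpotent orbit in $\Omega_h$. Choose a smooth projective toroidal compactification $\overline\cS$ whose fan contains the ray of $N$ (\cite{amrt}), and let $D$ be the open stratum of the corresponding divisor. Its points are the classes of the nilpotent orbits $e^{zN}\psi$ orthogonal to $h$. These orbits form a connected family, so all of them lie in $\Omega_h$ for $\mathrm{Im}\,z\gg0$. In type III, $D$ is a torus. In type II, $D$ is fibered in abelian varieties over a modular curve which records the Hodge structure on $W$.

Take local coordinates $(s,t)=(s_1,\dots,s_k,t)$ with $D=\{t=0\}$, on $\overline\cS$ or on a cyclic cover branched along $D$. Scale $N$ to be the logarithm of the monodromy around $D$, and put $z=\log t/2\pi i$. The canonical extension of the Hodge line bundle $F^2$ is generated by $\sigma=e^{zN}\psi(s,t)$ with $\psi$ holomorphic. We normalize $q(\psi,\delta)=1$ for a nonzero $\delta\in W$. As $\delta^\perp\subset\Ker N^2$, we obtain
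\begin{equation}\label{norm}
q(\sigma,\overline\sigma)\asymp\big|\log|t|\big|^\epsilon,\qquad
\nabla_{\partial/\partial s_i}\sigma=\sum_\eta a_{i\eta}(s,t)\,(\eta+zN\eta).
\end{equation}
Here $\eta$ runs through a basis of $\Ker N^2$ and the $a_{i\eta}$ are holomorphic.

\subsection{Charts.}
There may be no universal family over $\cS_0$. We construct a substitute near $D$, using the following standard fact.

\smallskip
$(\dagger)$ {\it A bimeromorphic map between smooth proper families over a disc, both with trivial canonical bundle, is an isomorphism in codimension one.}
\smallskip

Indeed, the volume forms of the total spaces agree up to a unit. On a common resolution their zeros are the exceptional divisors of either projection.

Near every point of $\cS$ there is a smooth proper family $\cM$, obtained by restricting the Kuranishi family of a member of $\fM$ to $\Omega_h$. A multiple of $h$ maps it bimeromorphically to a projective family, and $h$ is ample over a dense Zariski open set. A family given by a section of $\cF$ over a dense Zariski open set is called {\it good} if locally it agrees generically with such an $\cM$.

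A {\it chart} is a cyclic cover $B$, branched along $D$, of an \'etale neighborhood of a point of $D$ in $\cS\cup D$, together with an algebraic section of $\cF$ over a dense open subset of $B$. We require the family to be good over all of $B-D$ and semi-stable at the generic point of $D$. We keep the letter $D$ for its reduced preimage in $B$, which we take to be irreducible.

\begin{lm}\label{chart}
Every point of $D$ lies in the image of a chart.
\end{lm}
\begin{proof}
We first show that two good families are locally isomorphic. Their polarized marked isomorphisms form a finite \'etale cover of a dense Zariski open set. It suffices to show that this cover is unramified along each divisor. Restrict to a general transversal disc, and trivialize the cover by a base change $w=v^m$. Let $\varphi$ be a section and $\varphi'$ its conjugate under $v\mapsto\zeta v$. They preserve polarizations, so their graphs are sections of a quasi-finite subspace of a relative Hilbert space. Hence they are meromorphic at $v=0$. By $(\dagger)$ both are local isomorphisms at a general point of the special fiber, and their restrictions to that fiber are equal. Thus $\varphi^{-1}\varphi'$ has finite order, preserves $v$, and fixes an open part of the fiber $v=0$ pointwise. By linearization it is the identity.

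So good families form an analytic gerbe on $\cS$ with locally constant finite automorphism groups. It extends $\cF$. Since $\Delta^k\times\Delta^*$ has the homotopy type of a circle, the gerbe has an object over such a punctured neighborhood of the given point.

To algebraize this object, shrink $\cS_0$ so that $\cF=[V/\Sigma]$, with $\Sigma$ a finite group and $V$ finite \'etale over $\cS_0$ (\cite{lmb}, \S6.1). A section of $\cF$ is then a $\Sigma$-torsor with an equivariant map to $V$. By the comparison theorem for direct images in degrees $0$ and $1$ (\cite{sga4}, XVI, 4.1), these data come from an \'etale neighborhood. The algebraic family fails to be good exactly along the divisors where its cover of isomorphisms with a good family ramifies. Their closures avoid the given point, and we remove them. Finally, extracting a root of the equation of $D$ gives semi-stable reduction at its generic point.
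\end{proof}

\section{Locally trivial models.}\label{s.triv}

\begin{Th}\label{triv}
Let $\Delta^k\times\Delta$ be a small polydisc, with coordinates $(s,t)$, around a point of $D$ in a chart $B$. There is a proper Moishezon map $f:\cX'\to\Delta^k\times\Delta$ from a normal space, equal to the given family over a dense Zariski open set, with the following properties.
\begin{enumerate}[(a)]
\item Locally on $\cX'$, the map $f$ is the product of a map to $\Delta$ and the identity of an open subset of $\Delta^k$.
\item Over $t\neq0$ the map $f$ is smooth with trivial canonical bundle. Each fiber there is bimeromorphic to the members of $\fM$ with the corresponding period.
\end{enumerate}
\end{Th}

The proof takes up this section.

\subsection{A minimal model.}\label{mm}
Choose a projective model $f:\tX\to B$ with $\tX$ smooth, semi-stable over the generic point of $D$, and such that $\widetilde Y=(f^{-1}D)_{red}$ is snc. Shrinking $B$, choose algebraic generators of the extended bundle $F^2$ and of $\omega_B(D)$. They give a rational top form $\Theta$ on $\tX$ which equals $\sigma^n\wedge ds_1\wedge\dots\wedge ds_k\wedge\dlog t$ up to a unit. Put $\Xi=\dv\Theta+\widetilde Y$. This divisor is vertical.

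We claim that, after shrinking $B$, the divisor $\Xi$ is effective, contains every prime divisor whose image has codimension at least $2$, and omits some divisor over each prime divisor of $B$.

Over $B-D$, the space $\tX$ is locally bimeromorphic to a family $\cM$ on which $\Theta$ has no zeros or poles. As in $(\dagger)$, $\Theta$ is then holomorphic on $\tX$, it vanishes exactly on the divisors which are exceptional over $\cM$, and every divisor of $\cM$ appears on $\tX$. This proves the claim over $B-D$.

Over the generic point of $D$, the form $\sigma$ is a regular relative logarithmic form, and $\sigma^n$ generates the direct image of the logarithmic canonical sheaf. This follows from (\cite{ste}), from (\ref{norm}) and from the Fujiki relation $\int(\sigma\overline\sigma)^n=c\,q(\sigma,\overline\sigma)^n$. So the least coefficient of $\Xi$ there is $0$.

Finally, let $Z$ be a prime divisor which meets the central fiber and maps into $\{t=g(s)=0\}$, where $g\neq0$. By (\ref{norm}), $|g|^{-2b}|t|^{2a}|\Theta|^2$ is integrable for a fixed small $b>0$ and all $a>0$. Letting $a\to0$ gives $\mathrm{ord}_Z\Theta+1\geq b\,\mathrm{ord}_Zg>0$. The claim follows.

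Thus $K_{\tX}+\widetilde Y\sim\Xi$, where $\Xi\geq0$ is very exceptional over $B$. For a $\bQ$-factorial dlt pair with this property, the minimal model program with ample scaling terminates and contracts $\Xi$ (\cite{bir}, Theorem 1.8). It contracts no other divisor. We get a $\bQ$-factorial dlt pair $(\cX,Y)$, projective over $B$ and unchanged over a dense open set, with the following properties.
\begin{enumerate}[(i)]
\item Every vertical prime divisor of $\cX$ dominates a divisor of $B$. The divisor $Y=\dv t$ is reduced, and $t\Theta$ trivializes $\omega_\cX$.
\item Locally over $B-D$, the space $\cX$ is isomorphic to $\cM$ in codimension one. In particular, for every prime divisor $D'\neq D$ of $B$, the pair $(\cX,f^*D')$ is plt over the generic point of $D'$, because it has the same discrepancies as the corresponding pair on $\cM$.
\item $\cX$ is terminal, because $t\Theta$ is holomorphic on $\tX$ and vanishes on $\Xi$.
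\end{enumerate}
By (iii), the locus $\cX^\circ$ where $(\cX,Y)$ is snc has complement of codimension at least $3$. By (i) and (ii), the bivector $\pi=\sigma^{-1}$ is regular in codimension one and tangent to the fibers of $f$. Hence it is a section of $\bigwedge^2T_{\cX^\circ}(-\log Y)$.

We shall use that the intersections of components of $Y$ are normal, have the expected codimension and are generically snc, and that these strata are again dlt (\cite{ko2}, \S4.2). In particular they have rational singularities.

\subsection{A vanishing lemma.}

\begin{lm}\label{van}
Let $\cY\to C$ be a projective morphism to a smooth curve, whose general fiber is smooth and connected with $b_1=0$. Let $Y$ be a reduced fiber such that $(\cY,Y)$ is dlt, and snc outside codimension $3$. Then $\Omega^1_{\cY/C}(\log Y)|_Y$ has no nonzero section over the snc locus.
\end{lm}
\begin{proof}
Restrict to a small disc. By normality $H^1(Y,\bC)=H^1(\cY,\bC)$ injects into $H^1(\cY-Y,\bC)=\bC\dlog t$. The class $\dlog t$ has nonzero residues, so $H^1(Y,\bC)=0$. In the Mayer--Vietoris spectral sequence of the components $Y_i$, the term $E_2^{2,0}$ has weight $0$. The term $E_2^{0,1}$ is pure of weight $1$, since the $Y_i$ are normal. Hence $E_2^{1,0}=E_2^{0,1}=0$.

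Let $\gamma$ be a section. Its restriction $\gamma_i$ to $Y_i$ is a reflexive logarithmic form. Such forms on a log canonical pair extend to logarithmic forms on a log resolution (\cite{gkkp}, Theorem 1.5). So $\gamma_i$ has a constant residue $a_{i,Z}$ along each component $Z$ of $Y_i\cap Y_j$. At the generic points of the double and triple strata one sees that these residues form a $1$-cocycle on the dual complex. As $E_2^{1,0}=0$, we have $a_{i,Z}=a_j-a_i$ for some numbers $a_i$. Fix a polarization. The residue theorem on a general complete intersection curve in $Y_i$ gives $\sum_{Z\subset Y_i}a_{i,Z}\deg Z=0$. Multiplying by $\overline{a_i}$ and summing over $i$, we find $\sum_Z|a_j-a_i|^2\deg Z=0$. Thus all residues vanish.

So each $\gamma_i$ extends to a holomorphic form on a resolution (\cite{gkkp}, Theorem 1.4). Since $Y_i$ has rational singularities, $\gamma_i$ is pulled back under a morphism from $Y_i$ to an abelian variety. The resulting classes in $H^1(Y_i,\bC)$ agree on the normal varieties $Z$, so they define an element of $E_2^{0,1}=0$. Hence $\gamma=0$.
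\end{proof}

\subsection{Small modifications.}
We now work analytically over the polydisc. We shall modify $\cX$ several times, preserving the following condition.

\smallskip
$(*)$ {\it The germs of $(\cX,Y)$ are germs of algebraic dlt pairs, $\cX$ is terminal, and the components of $Y=\dv t$ are $\bQ$-Cartier.}
\smallskip

For such a pair put $\cX^*=\cX^\circ-Y$. Let $i:\cX^\circ\to\cX$ and $j:\cX^*\to\cX$ be the inclusions, and put $\cC=R^2i_*\bQ$. Near a point of $\cX$ choose an equation $x_a$ of a multiple of each component $Y_a$ through that point.

\begin{lm}\label{loc}
\begin{enumerate}[(a)]
\item For every global section $\xi$ of $\cC$ there is a proper small modification of $\cX$, satisfying $(*)$ and isomorphic to $\cX$ over the smooth locus, on which $\xi$ is locally zero.
\item The classes $\dlog x_a$ form a basis of the stalk of $R^1j_*\bQ$. One has $R^2j_*\bQ=\cC\oplus\bigwedge^2R^1j_*\bQ$, and $\bigwedge^3R^1j_*\bQ$ injects into $R^3j_*\bQ$.
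\end{enumerate}
\end{lm}
\begin{proof}
(a) Let $U$ be a small Stein neighborhood of a point, let $U^\circ=U\cap\cX^\circ$, and let $\widetilde U\to U$ be a projective resolution. As $U-U^\circ$ has codimension at least $3$, we have $H^2(U^\circ,\bQ)=IH^2(U,\bQ)$. By the decomposition theorem this is a quotient of $H^2(\widetilde U,\bQ)$, and the kernel is spanned by the exceptional divisors. The singularities are rational, so $H^2(\widetilde U,\bZ)=\mathrm{Pic}\,\widetilde U$. Thus the stalk of $\cC$ is the local divisor class group tensored with $\bQ$.

A line bundle near a fiber of $\widetilde U\to U$ is determined by its restriction to that fiber. So, by Artin approximation, a positive multiple of $\xi$ is represented by a Weil divisor $Z$ on an \'etale neighborhood. On a klt variety the algebra $\bigoplus_{m\geq0}\cO(mZ)$ is finitely generated (\cite{bchm}). Its Proj is the unique small modification on which $Z$ is $\bQ$-Cartier and relatively ample. By uniqueness these local modifications glue. They are crepant and do not change the smooth locus, so $(*)$ persists.

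(b) The Leray spectral sequence of $U^\circ-Y\subset U^\circ$ has the terms
$$E_2^{p,r}=\bigoplus_{|J|=r}H^p\Big(U^\circ\cap\bigcap_{a\in J}Y_a,\ \bQ\Big).$$
Pass to the limit over $U$. The intersections are nonempty and connected, because the strata are normal and generically snc. So $E_2^{0,r}$ has as a basis the products of $r$ distinct classes $\dlog x_a$, and these survive.

The smooth locus of a rational singularity has no local $H^1$ with rational coefficients. Indeed, a resolution has none, and its exceptional divisors are independent in $H^2$. Applying this to $\cX$ and to the $Y_a$ gives $E_2^{1,0}=E_2^{1,1}=0$. Since $E_2^{2,0}$ is the stalk of $\cC$, the assertions follow.
\end{proof}

Let $\cX'$ be obtained from $\cX$ by such modifications. Denote by $\cT$ the sheaf of vector fields on $\cX'$ tangent to the fibers of $f$. Let $\cP$ be the complex
$$\cO_{\cX'}\longrightarrow\cT,\qquad g\mapsto\pi(dg),$$
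in degrees $0$ and $1$. Its differential is linear over functions on the base. Let $B_0$ be a dense Zariski open set over which $\cX'$ is the given smooth family, and let $\cH$ be its second de Rham cohomology bundle. Over $B_0$, contraction with $\sigma$ identifies $\cP$ with the relative de Rham complex modulo $\Omega^{\geq2}$. Thus $R^2f_*\cP=\cH/F^2$ over $B_0$.

\begin{pr}\label{coc}
One can choose $\cX'$ so that, for every $\eta\in\Ker N^2$, the section $\eta+zN\eta$ of $\cH/F^2$ is the restriction of a class in $\bH^2(\cX',\cP)$.
\end{pr}
\begin{proof}
Put $B^*=\Delta^k\times\Delta^*$, and let $\cL\subset\cO_{B^*}$ be the local system spanned by $1$ and $\log t$. Removing a subset of codimension $2$ from a manifold does not change cohomology in degrees up to $2$. So, by \S\ref{mm}(ii) and the Leray spectral sequence,
$$H^2(\cX^*,\bQ)=\Ker N,\qquad H^2(\cX^*,\cL)=H^0(B^*,\Lambda\otimes\cL),$$
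where $\Lambda$ is viewed as a local system. Small modifications do not change these groups. In particular $\eta+zN\eta$ is a class $c\in H^2(\cX^*,\cL)$.

By Deligne's comparison theorem, the derived direct image of $\cL$ on $\cX^\circ$ is represented by
$$\cD^\bullet=\Omega^\bullet_{\cX^\circ}(\log Y)\oplus u\,\Omega^\bullet_{\cX^\circ}(\log Y),\qquad du=\dlog t,$$
where $u$ is a formal symbol. Setting $u=0$ identifies its horizontal sections with $\cL$.

{\it Step 1.} We arrange that $c$ is represented, locally on $\cX'$, by closed sections of $i_*\cD^2$. By Lemma \ref{loc}, after finitely many modifications the $\cC$-components of all classes in $H^2(\cX^*,\bQ)$ vanish. The sequence $0\to\bC\to\cL\to\bC\to0$ gives an exact sequence
$$R^1j_*\bC\to R^2j_*\bC\to R^2j_*\cL\to R^2j_*\bC\to R^3j_*\bC,$$
whose outer maps are multiplication by $\dlog t$. The image of $c$ in the second copy of $R^2j_*\bC$ lies in $\bigwedge^2R^1j_*\bC$ and is killed by $\dlog t$. By Lemma \ref{loc}(b) it is locally $\dlog t\wedge\theta$, where $\theta$ is a constant combination of the $\dlog x_a$. The closed form $u\dlog t\wedge\theta$ lifts it to $R^2j_*\cL$.

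This lift is independent of choices. Indeed, another choice changes the form by $u\dlog t\wedge dg=-d(ug\dlog t)$, with $g$ holomorphic. The difference between $c$ and the lift is therefore a global section of $R^2j_*\bC/(\dlog t\wedge R^1j_*\bC)$. Its component in $\cC\otimes\bC$ is, near the compact central fiber, a finite linear combination of sections of $\cC$. We kill these by Lemma \ref{loc}(a). Now $c$ is locally the class of
$$u\dlog t\wedge\theta+\sum c_{ab}\dlog x_a\wedge\dlog x_b,\qquad c_{ab}\in\bC.$$
This property survives further modifications, so we can achieve it for a basis of $\Ker N^2$.

{\it Step 2.} On the resulting space $\cX'$, let $Q$ be the cone of $i_*\cD^\bullet\to Ri_*\cD^\bullet$. The space $\cX'$ is Cohen--Macaulay and the complement of its snc locus has codimension at least $3$. Hence $R^1i_*\cO=0$, and $Q$ has no cohomology sheaves in degrees up to $1$. So a class in $\bH^2(\cX',Q)$ vanishes as soon as it vanishes locally. By Step 1, $c$ lifts to $\bH^2(\cX',i_*\cD^\bullet)$.

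Setting $u=0$, contracting $1$-forms with $\pi$ and discarding higher degrees defines a map of complexes $i_*\cD^\bullet\to\cP$. Here we use that $\pi$ extends to the snc locus of $\cX'$, that $\pi(\dlog t)=0$, and that vector fields on a normal space extend across codimension $2$. The image of the lift of $c$ is the required class.
\end{proof}

\subsection{Proof of Theorem \ref{triv}.}
Take $\cX'$ as in Proposition \ref{coc}, and let $\partial=\partial/\partial s_i$. By (\ref{norm}), the section $\nabla_\partial\sigma$ of $\cH/F^2$ comes from $\bH^2(\cX',\cP)$. Its image in $H^2(\cX',\cO)$ vanishes over $B_0$, by Griffiths transversality. The singularities are rational, so $R^2f_*\cO_{\cX'}=R^2f_*\omega_\cX$, and this sheaf is torsion free (\cite{ko1}, Theorem 2.1). Hence the image is zero, and the class comes from some $\kappa\in H^1(\cX',\cT)$. By Griffiths' formula for the derivative of the period map, $\kappa$ restricts over $B_0$ to the Kodaira--Spencer class of $\partial$. Represent $\kappa$ by a cocycle $v_{ab}$ on a fine open cover $\{U_a\}$.

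Let $g$ be a high power of an equation of an algebraic divisor containing $B-B_0$. By coherence, $g\partial$ lifts locally on $\cX'$ to vector fields which kill $t$. The obstruction to a global lift lies in $H^1(\cX',\cT)$ and agrees with $g\kappa$ over $B_0$. As $R^1f_*\cT$ is coherent, the two classes become equal if we increase the power. So there are lifts $w_a$ of $g\partial$ with
$$w_a(t)=0,\qquad w_a-w_b=g\,v_{ab}.$$

Let $p$ be a prime factor of the germ $g$. Modulo $p$, the $w_a$ glue to a vector field tangent to the fibers. If $p=t$ it is logarithmic, since it kills $t$. Restrict the projective model $\cX$ to a general curve transversal to $\{p=0\}$. By \S\ref{mm}, the fiber over $p=0$ satisfies the hypotheses of Lemma \ref{van}, and its snc locus is untouched by $\cX'\to\cX$. Contraction with $\sigma$ turns our vector field into a relative logarithmic $1$-form on this locus, which must be zero.

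The divisor of $p$ on $\cX'$ is reduced, and all its components dominate $\{p=0\}$. So $w_a/p$ is holomorphic in codimension one, and hence everywhere. Removing the factors of $g$ one at a time, we obtain holomorphic local lifts of $\partial$ which kill $t$. The flows of these lifts, for $i=1,\dots,k$, give (a).

By (a) and properness, the image of the non-smooth locus of $f$ is a union of slices $\Delta^k\times\{t\}$. It is a proper analytic subset, so it lies in $t=0$. Over $t\neq0$ the form $\Theta$ trivializes the canonical bundle. To compare a given fiber with the fiber of $\cM$, apply $(\dagger)$ over a general disc through its base point. This proves (b). \qed

\section{Motivic integral of hyperk\"ahler varieties over $\bC((t))$.}\label{s.main}
In this section we prove Theorem \ref{main}. By Lemma \ref{basic}(a) it is enough to work with the functions $I$. So we are free to make finite base changes.

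\subsection{Arcs through the boundary.}
Keep the notation of \S\ref{per}. An {\it arc} is a holomorphic map $a:\Delta\to\cS\cup D$ with $a^{-1}(D)=\{0\}$. After a base change of some degree $m$ it lifts to a chart, and the pullback of $\cX'$ is a degeneration $\cZ$. Put $I(a)=I(\cZ,1/m)$. By Theorem \ref{triv}(b) and Lemma \ref{basic}(b), this depends only on the period map. It equals $I(X,1)$ if $a$ is the period map of $X$.

\begin{pr}\label{arc}
For arcs with a fixed order of contact with $D$, the class $I(a)$ depends only on $a(0)$. Its Hodge realization is independent of $a(0)$ in type III. In type II it depends only on the image of $a(0)$ in the modular curve.
\end{pr}
\begin{proof}
Pull back $\cX'$ by $t=w^r$. The result is still locally a product with $\Delta^k$. Resolve it together with the divisor $w=0$, by an algorithm which commutes with smooth maps. We get a manifold $\cZ\to\Delta^k\times\Delta$, unchanged over $w\neq0$, which is again locally a product. The divisor $w=0$ has snc support, and its closed strata are smooth and proper over $\Delta^k$.

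After reparametrization, an arc in the chart with contact order $r$ lifts to a graph $s=s(w)$. The restriction of $\cZ$ to this graph is an snc model. Its special fiber is the fiber of $\cZ$ over $(s(0),0)$, and the orders of $w$ and of the volume form along its components are those on $\cZ$. So its motivic integral depends only on $s(0)$. This proves the first assertion.

The cohomology groups of the closed strata form variations of Hodge structure on $\Delta^k$, since the fibers are Moishezon manifolds. They are polarizable over a dense open set, since the maps are Moishezon. A flat polarization extends to $\Delta^k$ and remains a polarization by continuity. Hence the Hodge realization of the integral is given on $\Delta^k$ by a virtual variation.

By Lemma \ref{chart}, finitely many charts cover $D$. Over a general arc, the families of two charts differ by a torsor under the finite automorphism group of the gerbe $\cF$. They become isomorphic after a base change of bounded degree. So, for every sufficiently divisible contact order, the integrals above define a single function on $D$, locally given by virtual variations. Any two points of a torus or of an abelian variety lie on the image of a holomorphic map from $\bC$. Lemma \ref{virt}(a) completes the proof.
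\end{proof}

In the situation of Theorem \ref{main}(a), use $g$ to mark $X$ and $X'$ in the same component $\fM$, with the same $h$ and $N$. After a common base change their period maps are arcs with the same contact order and the same limit point, and Proposition \ref{arc} applies. If $N=0$, the period maps extend to discs through one point of $\Omega_h$. By Lemma \ref{basic}(b), both functions $I$ then equal the class of the central fiber of a family $\cM$ at this point. This proves part (a).

\subsection{Change of polarization.}\label{pol}
From now on $b_2\geq6$, and $I$ denotes the Hodge realization. By Proposition \ref{arc}, $I$ depends only on $N$, on the Hodge structure of $W$, and on $h$. To prove part (b) we compare two polarizations $h,h'\in\Ker N$.

The space $(\Ker N)/W_\bQ$ has signature $(1,b_2-5)$ in type II and $(1,b_2-4)$ in type III. Suppose that $h$ and $h'$ are independent in it. Then they span a plane of signature $(1,1)$. Its orthogonal complement in $\Lambda_\bQ$ has signature $(2,b_2-4)$ and contains the image of $N$. So this complement carries a nilpotent orbit $e^{zN}\psi$ which induces the given Hodge structure on $W$. By \S\ref{per} the orbit lies in both $\Omega_h$ and $\Omega_{h'}$. After a base change it defines an arc for each of the two polarizations. These arcs have the same period map, so the two values of $I$ agree.

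If $h$ and $h'$ are dependent modulo $W$, compare both with a positive class $h''\in\Ker N$ which is independent of them. We choose its sign so that the nilpotent orbits lie in $\Omega_{h''}$. This proves part (b).

\subsection{Type III degenerations.}
Fix $\delta$ and put $V=(\delta^\perp/\delta)\otimes\bQ$. This space has signature $(2,b_2-4)$. By \S\ref{pol}, each $\lambda\in V$ with $q(\lambda)>0$ has a well-defined class $I(\lambda)$, attached to $N=\delta\wedge\lambda$. It is first defined for sufficiently divisible $\lambda$, and then extended to each rational ray as an exponential polynomial. Changing the marking shows that $I$ is invariant under the stabilizer of $\delta$ in $\Mon$.

For a positive $h\in V$, the positive vectors of $h^\perp\otimes\bR$ form two cones. Let $C_h$ be the one whose nilpotent orbits lie in the domain $\Omega_h$, for a lift of $h$.

\begin{lm}\label{pw}
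The cone $C_h$ has a locally finite covering by closed rational polyhedral cones of full dimension, on each of which $I$ is an exponential polynomial.
\end{lm}
\begin{proof}
Apply semi-stable reduction (\cite{ak}, \cite{alt}) to the universal family over a finite cover of $\cF$. We get an alteration $B'\to\overline\cS$, with $B'$ smooth and projective, and a projective birational model of the family over $B'$. It is semi-stable for snc boundaries which contain any prescribed proper closed subsets. We include in them the preimage of $\overline\cS-\cS$ and the locus where the model differs from the family.

Let $x\in B'$ lie on exactly $k$ boundary components, with monodromy logarithms $N_1,\dots,N_k$. These lie in one cone of the fan. We need only the case $N_j=\delta\wedge\lambda_j$ with $\lambda_j\in\overline{C_h}$ and $\sum\lambda_j\in C_h$. Put $\lambda(u)=\sum u_j\lambda_j$. Let $\sigma$ generate the canonical extension of $F^2$ at $x$, and let $\Phi_x(u)$ be the Hodge realization of (\ref{ss}) for $\omega=\sigma^n$ on a transversal polydisc. Along an arc, $\sigma^n$ generates the canonical extension. So it is the normalized volume form once the family over the arc is semi-stable. Hence
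\begin{equation}\label{cone}
I(\lambda(u))=\Phi_x(u)
\end{equation}
for rational $u$ with all $u_j>0$.

We claim that (\ref{cone}) holds for all rational $u\geq0$ with $\lambda(u)\in C_h$. Suppose that $u_k=0$, and let $x'$ run over the punctured $t_k$-axis. By induction on the number of vanishing coordinates, $\Phi_{x'}(u_1,\dots,u_{k-1})=I(\lambda(u))$ for all $x'$. The left side is given by a virtual variation, formed from the closed strata over the axis. These strata are semi-stable families. By (\ref{lim}) and (\ref{zero}), the limit of this virtual variation is $\Phi_x(u)$. Lemma \ref{virt}(b) proves the claim.

Every rational ray in $C_h$ comes from an arc in $\overline\cS$ with general generic point, and this arc lifts to $B'$ after a base change. So the cones $\lambda(\bR^k_{\geq0})$ and their conjugates contain all rational rays of $C_h$. Since $B'$ has finitely many strata, only finitely many of them lie in each cone of the fan, and the fan is locally finite in $C_h$. Hence those of full dimension cover $C_h$. Each of them is a finite union of cones spanned by independent subsets of the $\lambda_j$. On these cones (\ref{cone}) gives the assertion.
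\end{proof}

\begin{lm}\label{rad}
On each cone of Lemma \ref{pw}, $I(\lambda)$ is a polynomial in $q(\lambda)$.
\end{lm}
\begin{proof}
Write $I=\sum P_\ell\,\bL^{-\ell}$ on the cone, with all $P_\ell\neq0$. Take a rational interior point $\lambda$ at which the values $\ell(\lambda)$ are distinct and all $P_\ell(\lambda)$ are nonzero. Let $\gamma\in\Mon$ fix $\delta$ and $\lambda$. For $x\in h^\perp\cap\gamma h^\perp$ near $\lambda$, both $x$ and $\gamma^{-1}x$ lie in the cone, and $I(x)=I(\gamma^{-1}x)$. By uniqueness of exponential polynomials,
$$\ell=\ell\circ\gamma^{-1},\qquad P_\ell=P_\ell\circ\gamma^{-1}\qquad\text{on }h^\perp\cap\gamma h^\perp.$$
The terms are matched in this way because $\gamma$ preserves the values $\ell(\lambda)$.

Let $\mu$ be either $\ell$ or a $\bQ$-coordinate of the differential of $P_\ell$ at $\lambda$. On the negative definite space $\lambda^\perp\cap h^\perp$ write $\mu=q(w,\cdot)$, with $w$ in that space. The identities above say that $w-\gamma w$ lies in the span of $h$ and $\gamma h$. Thus
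$$(w-\gamma w)\wedge h\wedge\gamma h=0\quad\text{in }\textstyle\bigwedge^3\lambda^\perp.$$
The elements $\gamma$ act on $\lambda^\perp$, which has signature $(1,b_2-4)$, through an arithmetic group. By Borel's density theorem the equation holds for all $\gamma\in SO(\lambda^\perp)$.

Suppose that $w\neq0$. Since $\dim(\lambda^\perp\cap w^\perp)\geq2$, some reflection of $\lambda^\perp$ fixes $w$ and moves the line of $h$. Its product with the reflection in $w$ violates the equation. So $w=0$.

Thus $\ell$ and the differential of $P_\ell$ at $\lambda$ are multiples of $q(\lambda,\cdot)$, for a dense set of $\lambda$. The first statement forces $\ell=0$. The second says that $P_0$ is invariant under $SO(h^\perp)$, so it is a polynomial in $q$.
\end{proof}

Two cones of the covering which meet in $C_h$ share a rational ray, and so have the same polynomial. By connectedness one polynomial serves all of $C_h$. For the same reason the polynomials of $C_h$ and $C_{h'}$ agree whenever these cones meet. This happens if $h$ and $h'$ span a plane of signature $(1,1)$ and $q(h,h')>0$. This condition is open, and for every real positive $h$ it holds with some rational $h'$. The positive vectors of $V\otimes\bR$ form a connected set. So the polynomial does not depend on $h$.

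We obtain $I(\lambda)=P_\delta(q(\lambda)/2)$ for all $\lambda$. Lemma \ref{basic}(a) gives the bound on the degree and the constant term. Interpolation at the points $e^2\rho$ shows that the coefficients lie in $K_0(HS)\otimes\bQ$. Theorem \ref{main} is proved. \qed

\begin{rem}\label{sharp}
Theorem \ref{main}(a) fails without semi-stability, even if $g$ commutes with the whole monodromy operator. Consider the K3 surface $X=\{F_0+tF_1=0\}$, where the quartic $Y=\{F_0=0\}$ has a single node and $F_1$ is general (compare the nodal quartic in \cite{hn}). The monodromy is a reflection. So all $X_e$ with $e$ odd have the same polarized limit Hodge structure and the same monodromy. Near the node $X_e$ has the equation $xy-z^2=t^e$. Sorting points by the least valuation $j$ of their coordinates gives
$$\int_{X_e}=[Y]-1+(\bL^2-1)\sum_{1\leq j<e/2}\bL^{-j},$$
which depends on $e$.
\end{rem}

\section{Varieties of $K3^{[n]}$ type and of generalized Kummer type.}\label{s.ex}

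\subsection{Reduction to surfaces.}
For these types $\Lambda=\Lambda_0\oplus\langle-2m\rangle$, with $m=n-1$ and $m=n+1$ respectively. Here $\Lambda_0$ is the second cohomology lattice of a K3 surface or of an abelian surface. It is unimodular and contains three orthogonal hyperbolic planes.

The group $(W_\bQ\cap\Lambda^\vee)/W$ vanishes exactly when $W$ is split. It is an isotropic subgroup of the discriminant group $\bZ/2m$, so its elements satisfy $x^2\equiv0\pmod{4m}$. For squarefree $m$ this forces $x\equiv0\pmod{2m}$. This proves the last assertion of Theorem \ref{expl}.

Eichler transvections belong to $\Mon$ (\cite{ma1}, \S9; \cite{ma2}). In an even lattice containing two orthogonal hyperbolic planes, the group they generate is transitive on primitive isotropic vectors of divisibility one (\cite{ghs}, Proposition 3.3). So we can move the first basis vector $\delta_1$ of a split $W$ to a standard isotropic vector of the first plane. Modulo $\delta_1$, the second basis vector lies in the complement of that plane and has divisibility one there. We move it to a standard vector of the second plane, and one more transvection removes the remaining multiple of $\delta_1$. Thus $\Mon$ is transitive on ordered bases of split isotropic sublattices of a given rank.

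Let $T=\bG_m/t^{\bZ}$ be the Tate curve. Put $A=E\times T$ in type II and $A=T\times T$ in type III. Then $H^2(A)$ has $\rho=1$, and in type II it has $W\simeq H^1(E,\bZ)$. The Kummer surface of $A$ has the same Hodge structure on $W$. Let $S$ be a semi-stable base change of this K3 surface.

By the previous paragraph, there is a parallel transport operator from $X$ to $S^{[n]}$, or to the generalized Kummer variety of $A$, which identifies the Hodge structures on $W$. In type II it identifies the operators $N$ up to a positive rational factor, the sign being fixed by the Hodge structure. In type III it identifies the polynomials $P_\delta$. Both (\ref{hilb}) and (\ref{kum}) are polynomial in $e^\epsilon\rho$. By \S\ref{s.main} it is therefore enough to prove them for these two varieties and for sufficiently divisible $e$.

\subsection{The orbifold formula.}
Let a finite group $\Sigma$ act faithfully on a smooth projective $K$-variety $Z$, preserving a volume form $\omega$. Let $X\to Z/\Sigma$ be a crepant resolution. For $\alpha\in\Sigma$, let $Z_\alpha$ be the twist of $Z$ by the homomorphism which sends the standard generator of $\mathrm{Gal}(\overline K/K)$ to $\alpha$. Take a weak N\'eron model of $Z_\alpha$ on which the centralizer $C(\alpha)$ acts. Let $V_{\alpha,r}$ be the part of its special fiber along which $\omega$ has order $r$. The following lemma is a form of the motivic McKay correspondence of Denef and Loeser (\cite{dl}), and we recall their argument.

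\begin{lm}\label{orb}
One has $\int^H_X|\omega|=\sum_{[\alpha]}\sum_{r,i}(-1)^i\big[H^i_c(V_{\alpha,r})^{C(\alpha)}\big]\bL^{-r}$, where $[\alpha]$ runs over the conjugacy classes of $\Sigma$.
\end{lm}
\begin{proof}
For an algebraically closed field $k\supset\bC$, the $\Sigma$-torsors over $k((t))$ are classified by the classes $[\alpha]$, and their automorphism groups are the $C(\alpha)$. So, away from the locus where the action is not free, $X(k((t)))$ is the disjoint union of the sets $Z_\alpha(k((t)))/C(\alpha)$. The maps $Z_\alpha\dashrightarrow X$ preserve $\omega$.

Discard a small tube around the non-free locus. On the remaining points $C(\alpha)$ acts freely on jets of high order. By the change of variables theorem (\cite{dl}, \cite{se}), on each piece where the Jacobian has order $c$, the quotient of the jet space by $C(\alpha)$ is a fibration over its image with fiber $\mathbb A^c$. Taking cohomology with compact supports gives the formula outside the tube. The measure of the tube tends to $0$ with its radius.
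\end{proof}

\subsection{Hilbert schemes.}
The computation in this subsection recovers the Hodge realization of Pagano's formula (\cite{pa}). Take $Z=S^n$ and $\Sigma=\mathfrak S_n$, with the normalized form on $S$. If $\alpha$ has $j_k$ cycles of length $k$, then
$$Z_\alpha=\prod_k(\mathrm{Res}_{K_k/K}S_k)^{j_k},\qquad C(\alpha)=\prod_k\mu_k\wr\mathfrak S_{j_k}.$$

A semi-stable model of $S$ gives, by toric resolution, a weak N\'eron model of $S_k$. Its special fiber is a union of torus bundles on which $\mu_k$ acts through the tori. So $\mu_k$ acts trivially on cohomology. The Weil restriction of this model is a weak N\'eron model of $\mathrm{Res}_{K_k/K}S_k$. Its special fiber is an iterated affine bundle of rank $2(k-1)$ over the original one.

For each of the two local coordinates, the substitution $x=\sum_{i<k}x_it^{i/k}$ and its conjugates have a Jacobian of order $(k-1)/2$. So the order of the form increases by $k-1$. Thus a cycle of length $k$ contributes $\bL^{k-1}\int^H_{S_k}$, and Lemma \ref{orb} gives
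$$\int^H_{S^{[n]}}|\omega|=\sum_{\sum kj_k=n}\ \prod_k\Sym^{j_k}\Big(\bL^{k-1}\int^H_{S_k}\Big).$$
The highest weight on the right is $4n$, so $\omega$ is normalized. Replacing $S$ by $S_e$ and substituting (\ref{svf}) gives (\ref{hilb}).

\subsection{Generalized Kummer varieties.}
Let $e$ be divisible by $(n+1)!$. Take $Z=\Ker(A_e^{n+1}\to A_e)$ and $\Sigma=\mathfrak S_{n+1}$. Put $\bG=E\times\bG_m$ in type II and $\bG=\bG_m^2$ in type III, so that $[\bG]=G$. We write the group $\bG$ multiplicatively.

The N\'eron model of $A_{ek}$ has special fiber $\bG\times(\bZ/ek)^\epsilon$. A root of unity $\zeta\in\mu_k$ acts on it by $(x,u)\mapsto(\zeta^ux,u)$, where $\zeta^u$ lies in the torus of $\bG$. The norm to $A_e$ induces the map $(x,u)\mapsto((-1)^{(k-1)u}x^k,\ u\bmod e)$.

The twist $Z_\alpha$ is the kernel of the norm map $\prod_c\mathrm{Res}\,A_{ek_c}\to A_e$, where $c$ runs over the cycles of $\alpha$. The composite of this map with the diagonal is multiplication by $n+1$. So the kernel of the map of N\'eron models is smooth, and it is a weak N\'eron model of $Z_\alpha$. As above, $\omega$ has order $\sum(k_c-1)$ on it. Its special fiber is an iterated affine bundle of rank $2\sum(k_c-1)$ over the group
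$$\mathcal K=\Ker\Big(\prod_c\big(\bG\times(\bZ/ek_c)^\epsilon\big)\to\bG\times(\bZ/e)^\epsilon\Big).$$
We compute invariants by averaging traces, in the Grothendieck ring of Hodge structures with complex coefficients. Lemma \ref{orb} becomes
\begin{equation}\label{tr}
\int^H|\omega|=\frac1{(n+1)!}\sum_{\alpha\beta=\beta\alpha}\bL^{\sum_Oj_O(k_O-1)}\,\mathrm{Tr}\big(\beta,H^*_c(\mathcal K)\big).
\end{equation}

The group $\mathcal K^\circ\times\bG$ is equivariantly isogenous to $\prod_c\bG$, on which $\beta$ permutes the factors in cycles of lengths $j_O$. Translations act trivially on cohomology. So each component of $\mathcal K$ preserved by $\beta$ contributes $G^{-1}\prod_O\psi_{j_O}(G)$ to the trace. It remains to count these components.

Put $d=d(\alpha)$. The components with given $(u_c)$ are distinguished by the value of $\prod x_c^{k_c/d}$. They form a torsor under $\bG[d]$, a group of order $d^{4-\epsilon}$. For such a component to be preserved, $u_c$ must take a constant value $u_O$ on each orbit. Write $\beta^{j_O}=\alpha^{i_O}$ on $O$. Then $\beta$ multiplies $\prod x_c^{k_c/d}$ by $\zeta^{\sum i_Ou_O}$, where $\zeta$ is a primitive $d$-th root of unity. So the admissible $(u_O)$ form the kernel of
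$$\prod_O(\bZ/ek_O)^\epsilon\to(\bZ/d\times\bZ/e)^\epsilon,\qquad (u_O)\mapsto\Big(-\sum i_Ou_O,\ \sum j_Ou_O\Big).$$

The stabilizer in $\bZ^2$ of a letter of $O$ is generated by $(k_O,0)$ and $(-i_O,j_O)$. The subgroup generated by all the stabilizers contains $(d,0)$ and $(0,e)$. Hence the cokernel of the map has order $\iota(\alpha,\beta)^\epsilon$. The number of components preserved by $\beta$ is therefore
$$d^{4-\epsilon}\cdot\frac{\iota(\alpha,\beta)^\epsilon}{(de)^\epsilon}\prod_O(ek_O)^\epsilon.$$
Substituting in (\ref{tr}) gives (\ref{kum}) with $\rho=1$. The highest weight is again $4n$, so $\omega$ is normalized. This completes the proof of Theorem \ref{expl}. \qed

\begin{rem}
In type III, (\ref{hilb}) is G\"ottsche's generating series for the twisted $\chi_y$-genera of Hilbert schemes of K3 surfaces (\cite{go}). Thus Theorem \ref{expl}(a) reads
$$\int^H_{X_e}=\sum_p(-\bL)^p\,\chi(M,\Omega^p_M\otimes H^{\otimes e}),$$
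where $M$ is the Hilbert scheme of $n$ points on a complex K3 surface and $H$ is induced by a line bundle of square $2\rho$. This is the shape suggested by mirror symmetry, in which the monodromy corresponds to tensoring with a line bundle.
\end{rem}

\end{document}
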